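\documentclass[letterpaper,reqno,11pt,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[totalheight=9.4in,totalwidth=6in,centering]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{ldp}{Large deviation principle}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\aip}{\mathcal{A}}
\newcommand{\tilaip}{\widetilde{\mathcal{A}}}
\newcommand{\scat}{\mathcal{S}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\rate}{\mathcal{I}}
\newcommand{\hz}{\mathfrak{h}_0}
\newcommand{\uno}[1]{\mathbf{1}_{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\I}{\mathrm{i}}
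\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title[Short proofs for general initial data]{Short proofs for general initial data\\ in random interface growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given of the two main theorems in Quastel and Remenik's \emph{How flat is flat in random interface growth?}
The first describes the one-point fluctuations of the KPZ equation in terms of a large deviation rate function for the initial data.
It is obtained here from Minkowski's inequality, with the same two estimates of Corwin and Hammond as input.

The second is a Fredholm determinant formula for the probability that the Airy$_2$ process stays below a barrier on the whole line.
It is derived directly from the extended Airy kernel, in a single limit.
The trace norm estimates reduce to optional stopping for an exponential martingale, and no regularity of the barrier is needed.
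\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation}

Consider the Kardar-Parisi-Zhang (KPZ) equation
\[
\partial_th=\tfrac12\partial_x^2h-\tfrac12(\partial_xh)^2+\xi
\]
driven by a space-time white noise $\xi$. As usual this means that $h=-\log Z$, where $\partial_tZ=\frac12\partial_x^2Z-\xi Z$.
The fluctuations of $h$ grow like $t^{1/3}$, and their limiting law remembers the initial data.
Quastel and Remenik \cite{QR} explained this dependence in two theorems.\footnote{Theorem numbers in \cite{QR} refer to the arXiv version.}
The first, \cite[Thm.~1.5]{QR}, shows that the initial data enter only through a rate function, and expresses the limit as a variational problem.
The second, \cite[Thm.~1.19]{QR}, computes the law of that variational problem for the Airy$_2$ process, by means of a \emph{Brownian scattering operator}.
This operator later became the basis of the formula for the KPZ fixed point \cite{MQR}.

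The original proof of the first theorem applies Laplace's method on a compact set and then estimates the remainder.
Most of the work is in the second.
That proof starts from the continuum statistics formula of \cite{CQR} on a bounded interval, which is itself a trace norm limit obtained through the Feynman-Kac and Girsanov formulas.
It conjugates this formula by unbounded operators and decomposes a Brownian bridge.
It then takes a second trace norm limit, using estimates on Brownian hitting times.
The later approach of \cite{MQR} passes through TASEP and covers barriers of at most linear growth.

We give shorter proofs of both theorems.
For the first, the quantity of interest is an $L^p$ norm with $p\to\infty$, so it is enough to compute it on step functions and no truncation is needed.
For the second, we assume only the definition of the Airy$_2$ process.
Inclusion-exclusion gives the formula when the barrier is imposed at finitely many times.
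One pointwise inequality (Lemma~\ref{lem:key}) then bounds the trace norm uniformly over all finite sets of times, and dominated convergence finishes the proof.

Each of the two statements in \cite{QR} needs a small correction, without which it is false.
The corrections are described in Remarks~\ref{rem:criterion} and \ref{rem:compare}, and the counterexamples are in Appendix~\ref{sec:app}.

\subsection{The limiting fluctuations}\label{sub:criterion}

Set $a_t=2^{-1/3}t^{1/3}$, so that $2a_t^2=2^{1/3}t^{2/3}$, and
\[
H_t(x)=\frac{-h(t,2a_t^2x)+t/24}{a_t}.
\]
For the narrow wedge initial data $Z(0,\cdot)=\delta_0$, define $\aip^t$ by $H_t(x)=\aip^t(x)-x^2$.
We use the same two facts about this process as \cite{QR} does.

\begin{thm}[Corwin and Hammond \cite{CH16}]\label{thm:CH}
\leavevmode
\begin{enumerate}
\item[(i)] The processes $\aip^t$, $t\geq1$, are tight for the topology of locally uniform convergence.
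\item[(ii)] For every $\eta>0$,
$\displaystyle\lim_{R\to\infty}\sup_{t\geq1}\pp\Big(\sup_{z\in\rr}\{\aip^t(z)-\eta z^2\}>R\Big)=0$.
\end{enumerate}
\end{thm}

Part (ii) is \cite[Lem.~4.1]{CH16}; see \cite{CGH} for quantitative versions of both parts.

Now take $Z(0,dy)=\mu(dy)$, where $\mu$ is a nonzero, possibly random, Borel measure independent of $\xi$.
As in \cite{QR}, we assume that $\int e^{-b|y|}d\mu(y)$ is bounded by a constant for some $b>0$.
Let $\mu_t(\cdot)=\mu(2a_t^2\,\cdot)$.
The equation for $Z$ is linear and the noise is invariant under shifts and time reversal, so for each fixed $x$
\begin{equation}\label{eq:linear}
H_t(x)\stackrel{(d)}{=}a_t^{-1}\log\int e^{a_t[\aip^t(x-y)-(x-y)^2]}\,d\mu_t(y),
\end{equation}
with $\aip^t$ independent of $\mu$.

We say that $\limsup X_t\leq X$ \emph{in distribution} if $\limsup\pp(X_t\geq r)\leq\pp(X\geq r)$ for all $r\in\rr$.
Likewise, $\liminf X_t\geq X$ means that $\limsup\pp(X_t\leq r)\leq\pp(X\leq r)$ for all $r\in\rr$.

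\begin{ldp}
Let $\rate\colon\rr\to(-\infty,\infty]$ be a possibly random lower semicontinuous function, not identically $\infty$.
Random measures $\nu_t$ satisfy the large deviation principle with speed $a_t$ and rate $\rate$ if, for all $k\geq1$ and $c_1,\dots,c_k\in\rr$,
\begin{equation}\label{eq:ldp}
\begin{aligned}
\limsup_{t\to\infty}\,\max_j\{c_j+a_t^{-1}\log\nu_t(S_j)\}&\leq\max_j\{c_j-\inf\nolimits_{S_j}\rate\}&&\text{for closed }S_1,\dots,S_k,\\
\liminf_{t\to\infty}\,\max_j\{c_j+a_t^{-1}\log\nu_t(S_j)\}&\geq\max_j\{c_j-\inf\nolimits_{S_j}\rate\}&&\text{for open }S_1,\dots,S_k,
\end{aligned}
\end{equation}
in distribution.
\end{ldp}

\begin{thm}\label{thm:criterion}
Suppose that, for some $\delta\in[0,1)$, the measures $d\nu_t=e^{-a_t\delta y^2}d\mu_t$ satisfy the large deviation principle with speed $a_t$ and rate $\rate(y)=\hz(y)+\delta y^2$.
Suppose also that $\inf\rate>-\infty$ almost surely.
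If $t_n\to\infty$ and $\aip^{t_n}\to\tilaip$ in distribution, then for every $x\in\rr$
\[
H_{t_n}(x)\longrightarrow\sup_{y\in\rr}\big\{\tilaip(x-y)-(x-y)^2-\hz(y)\big\}
\]
in distribution, where $\tilaip$ and $\hz$ are independent.
The limit is almost surely finite.
In particular, $H_t(x)$ is tight as $t\to\infty$, and all of its limit points have this form.
\end{thm}

\begin{rem}\label{rem:criterion}
This is \cite[Thm.~1.5]{QR}. Two comments on the hypotheses are needed.

1. The growth condition in \cite{QR} requires that, with probability arbitrarily close to one, $\hz$ be bounded below outside some compact interval.
By lower semicontinuity it implies $\inf\rate>-\infty$.

2. Only the case $k=1$ of \eqref{eq:ldp} is written in \cite{QR}.
When $\rate$ is deterministic, this implies the general case by a union bound.
When $\rate$ is random, the bounds have to be understood jointly in the sets, because the theorem fails otherwise (Appendix~\ref{app:ldp}).
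They do hold jointly whenever the $\nu_t$ and $\rate$ can be coupled so that the classical principle holds almost surely, which is the setting of the conditioning argument in \cite{QR}.
\end{rem}

\subsection{The hitting formula}\label{sub:hitting}

Let $\hil=L^2(0,\infty)$.
For $u,v\in\hil$, the operator $u\otimes v$ has kernel $u(\lambda)v(\lambda')$ and trace norm $\|u\|\,\|v\|$.
For $s,x\in\rr$ define $\varphi_{s,x}\in\hil$ by
\begin{equation}\label{eq:phi}
\varphi_{s,x}(\lambda)=e^{2s^3/3+s(x+\lambda)}\Ai(x+\lambda+s^2).
\end{equation}
Under $\pp_{\alpha,y}$, let $B$ be a two-sided Brownian motion with diffusion coefficient $2$ and $B(\alpha)=y$.
Put
\[
M^+(t)=\varphi_{-t,B(t)},\qquad M^-(t)=\varphi_{t,B(t)}.
\]

\begin{defn}\label{defn:scat}
Given $g\colon\rr\to(-\infty,\infty]$ and $\alpha\in\rr$, let
\begin{gather*}
\tau^+=\inf\{t\geq\alpha:B(t)\geq g(t)\},\qquad\tau^-=\sup\{t\leq\alpha:B(t)\geq g(t)\},\\
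\Phi^\pm_y=\ee_{\alpha,y}\big[M^\pm(\tau^\pm);\,|\tau^\pm|<\infty\big],\qquad\Psi^\pm_y=\varphi_{\mp\alpha,y}-\Phi^\pm_y.
\end{gather*}
The \emph{Brownian scattering operator} is
\[
\scat^g=\int_\rr dy\,\Psi^-_y\otimes\Psi^+_y,
\]
where the integral is understood after pairing on both sides with elements of $\hil$ of bounded support.
\end{defn}

Let $\aip$ be the Airy$_2$ process; its definition is recalled in Section~\ref{sec:hitting}.

\begin{thm}\label{thm:hitting}
Let $g\colon\rr\to(-\infty,\infty]$ be any function with $g(t)\geq c-\kappa t^2$ for some $c\in\rr$ and $\kappa\in[0,3/4)$.
Then $\scat^g$ does not depend on $\alpha$, the operator $I-\scat^g$ is trace class on $\hil$, and
\begin{equation}\label{eq:main}
\pp\big(\aip(t)\leq g(t)+t^2~~\forall\,t\in\rr\big)=\det(\scat^g).
\end{equation}
\end{thm}

\begin{rem}\label{rem:compare}
This contains \cite[Thm.~1.19]{QR}, where $g$ is assumed to be $H^1$ on a collection of closed intervals and infinite elsewhere.

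1. The map $Ja(x)=\int_0^\infty d\lambda\,\Ai(x+\lambda)a(\lambda)$ is an isometry from $\hil$ into $L^2(\rr)$, and $JJ^*$ is the Airy kernel $K_{\Ai}$.
Thus $K_{\Ai}-J\scat^gJ^*=J(I-\scat^g)J^*$ is trace class, and
\[
\det(\scat^g)=\det\big(I-K_{\Ai}+J\scat^gJ^*\big)_{L^2(\rr)}.
\]
This is the form used in \cite{QR}, where $J$ appears as $A\bar P_0$ and $\lambda$ has the opposite sign.
The $y$ integral there stops at $g(\alpha)$, or at the smaller one-sided limit of $g$ at $\alpha$.
This changes nothing, since one of $\Psi^\pm_y$ vanishes for larger $y$.

2. In \cite{QR}, $g(\tau^\pm)$ is written in place of $B(\tau^\pm)$.
The two agree if $y<g(\alpha)$ and $g$ is continuous on a closed interval containing $\alpha$ and infinite outside it.
This covers all the examples in that paper.
If $g$ jumps downwards, $B$ may overshoot, and one has to use $B(\tau^\pm)$ as in \cite{MQR}; see Appendix~\ref{app:over}.
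\end{rem}

\begin{rem}\label{rem:credit}
Several ingredients of our proof are known.
The reduction of an extended kernel to an operator on a single space goes back to \cite{PS} and is treated in general in \cite{BCR}.
The version used in Section~\ref{sub:finite}, which inverts the triangular heat kernel part and expands over increasing sequences of times, also appears in recent work of Quastel and Rodriguez \cite{QRo}.
Splitting at $\alpha$ is from \cite{QR}.
The description of $I-\scat^g$ through paths that hit the barrier, and the bound on its trace norm by an integral of rank one operators, are used in \cite{MQR}.
Liao and Liu \cite{LL} work with a Fourier version of the three-term formula \eqref{eq:T} and with approximation by finitely many points, for compactly supported data.

What we add is Lemma~\ref{lem:key}, which replaces the hitting time estimates of these papers by optional stopping, and the direct passage from finite sets to an arbitrary barrier in Section~\ref{sub:limit}.
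\end{rem}

\begin{ex}[Curved data]
Let $g(0)=r$ and $g=\infty$ elsewhere, and take $\alpha=0$.
Then $\Phi^\pm_y=\varphi_{0,y}\uno{y\geq r}$, so $I-\scat^g$ has kernel $K_{\Ai}(\lambda+r,\lambda'+r)$ and \eqref{eq:main} equals $F_{\rm GUE}(r)$.
\end{ex}

\begin{ex}[General data]
It is now known that $\aip^t\to\aip$ \cite{QS,Vir,AH}.
So if Theorem~\ref{thm:criterion} applies with $\delta<3/4$, the limiting distribution function of $H_t(x)$ is $r\mapsto\ee\det(\scat^{g})$, with $g(s)=r+\hz(x-s)$.
Rough rate functions, such as Brownian paths, are allowed.
\end{ex}

\section{Proof of the result from Section~\ref{sub:criterion}}

\subsection{Laplace asymptotics as convergence of norms}

Regarding a large deviation principle as the convergence of $L^p$ norms to a weighted supremum norm is a classical point of view; see \cite{OV,Puh}.
Its advantage here is that the norms are Lipschitz in the integrand, uniformly in $p$.

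\begin{lem}\label{lem:laplace}
Let $\nu_n$ satisfy the large deviation principle with speed $a_n\to\infty$ and rate $\rate$, where $\inf\rate>-\infty$ almost surely.
Let $f_n$ and $f$ be deterministic, positive, bounded continuous functions with $f_n\to f$ uniformly.
Then, in distribution,
\[
\|f_n\|_{L^{a_n}(\nu_n)}\longrightarrow\sup_yf(y)e^{-\rate(y)}\in(0,\infty).
\]
\end{lem}

\begin{proof}
Write $\|u\|_n=\|u\|_{L^{a_n}(\nu_n)}$ and $\|u\|_*=\sup|u|e^{-\rate}$.
For a step function $u=\max_{j\leq k}b_j\uno{S_j}$ with $b_j>0$,
\[
\max_jb_j\nu_n(S_j)^{1/a_n}\leq\|u\|_n\leq k^{1/a_n}\max_jb_j\nu_n(S_j)^{1/a_n}.
\]
So \eqref{eq:ldp} says that, in distribution, $\limsup\|u\|_n\leq\|u\|_*$ if the $S_j$ are closed and $\liminf\|u\|_n\geq\|u\|_*$ if they are open.
In particular
\[
\limsup_n\pp(\|1\|_n\geq R)\leq\omega(R):=\pp(\|1\|_*\geq R),
\]
and $\omega(R)\to0$ as $R\to\infty$.

Given $\ep>0$, let $u=\max_{j\geq1}j\ep\uno{f\geq j\ep}$ and $v=\max_{j\geq1}j\ep\uno{f>j\ep}$.
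These are step functions built from closed and open sets respectively, and both are uniformly within $\ep$ of $f$.
By Minkowski's inequality, for large $n$ the norms $\|u\|_n$ and $\|v\|_n$ are within $2\ep\|1\|_n$ of $\|f_n\|_n$.
Similarly, $\|u\|_*$ and $\|v\|_*$ are within $\ep\|1\|_*$ of $\|f\|_*$.
Using $u$ for the first bound and $v$ for the second, we get for $r>3\ep R$
\begin{align*}
\limsup_n\pp(\|f_n\|_n\geq r)&\leq\pp(\|f\|_*\geq r-3\ep R)+2\omega(R),\\
\limsup_n\pp(\|f_n\|_n\leq r)&\leq\pp(\|f\|_*\leq r+3\ep R)+2\omega(R).
\end{align*}
Let $\ep\to0$ and then $R\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

Let $f_t(y)=\exp\{\aip^t(x-y)-(x-y)^2+\delta y^2\}$, and define $f$ in the same way from $\tilaip$.
Then \eqref{eq:linear} reads
\[
e^{H_t(x)}\stackrel{(d)}{=}\|f_t\|_{L^{a_t}(\nu_t)},
\]
with $f_t$ independent of $\nu_t$.

Apply Theorem~\ref{thm:CH}(ii) with $\eta<1-\delta$.
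Outside an event of arbitrarily small probability, uniformly in $t\geq1$, the function $f_t(y)$ lies below $e^{R-(1-\eta)(x-y)^2+\delta y^2}$, which vanishes at infinity.
Together with Theorem~\ref{thm:CH}(i), this makes $(f_t)_{t\geq1}$ tight in the space $C_0(\rr)$ of continuous functions vanishing at infinity, with the supremum norm.
Hence $f_{t_n}\to f$ in distribution in $C_0(\rr)$.

By Skorokhod's theorem we may assume that $f_{t_n}\to f$ uniformly almost surely, with these functions independent of the measures and of $\rate$.
Condition on them, apply Lemma~\ref{lem:laplace}, and integrate by bounded convergence.
Taking logarithms, $H_{t_n}(x)$ converges in distribution to the finite random variable
\[
\log\sup_yf(y)e^{-\rate(y)}=\sup_y\big\{\tilaip(x-y)-(x-y)^2-\hz(y)\big\}.
\]
The last assertion of the theorem follows because, by Theorem~\ref{thm:CH}(i), every sequence $t_n\to\infty$ has a subsequence along which $\aip^{t_n}$ converges.
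\qed

\section{Proof of the hitting formula}\label{sec:hitting}

The Airy$_2$ process \cite{PS,Joh} has continuous paths, and its law is determined as follows.
For a finite set $D\subset\rr$ and real numbers $(r_t)_{t\in D}$,
\begin{equation}\label{eq:airy}
\pp\big(\aip(t)\leq r_t~~\forall\,t\in D\big)=\det(I-K),
\end{equation}
where $K$ is the trace class operator on $L^2(\{(t,z):t\in D,\ z\geq r_t\})$ with kernel
\[
K(s,z;t,z')=\Big(\int_0^\infty-\uno{s<t}\int_{-\infty}^\infty\Big)d\lambda\,e^{\lambda(t-s)}\Ai(z+\lambda)\Ai(z'+\lambda).
\]
(An equivalent path integral form of \eqref{eq:airy} is taken as the definition in \cite{QR}; see \cite{BCR}.)
We also use the basic properties of Fredholm determinants \cite{Sim}: they are multiplicative, cyclic, and continuous in trace norm.

\subsection{Preliminaries}

Shifting the variable in the contour integral for $\Ai$ gives, for all real $\lambda$,
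\[
\varphi_{s,x}(\lambda)=\frac1{2\pi\I}\int_{\rho+\I\rr}dw\,e^{w^3/3+sw^2-(x+\lambda)w},\qquad\rho>-s.
\]
Let $p_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. This formula has three consequences:
\begin{align}
\|\varphi_{s,x}\|&\leq e^{\rho^3/3+s\rho^2-\rho x}&&\text{if }\rho\geq1\text{ and }\rho+s\geq1,\label{eq:bound}\\
\int_\rr dy\,p_t(x-y)\varphi_{s,y}&=\varphi_{s+t,x}&&\text{if }t>0,\label{eq:heat}\\
\int_\rr d\lambda\,\varphi_{-s,x}(\lambda)\varphi_{t,y}(\lambda)&=p_{t-s}(x-y)&&\text{if }s<t.\label{eq:gauss}
\end{align}
For \eqref{eq:bound}, note that at $w=\rho+\I v$ the integrand has modulus $e^{\rho^3/3+s\rho^2-\rho(x+\lambda)}e^{-(\rho+s)v^2}$.
This also shows, by dominated convergence, that $(s,x)\mapsto\varphi_{s,x}$ is continuous in $\hil$.
For \eqref{eq:heat}, use $\int dy\,p_t(x-y)e^{-yw}=e^{tw^2-xw}$.
For \eqref{eq:gauss}, take the contours $\rho+\I\rr$ and $-\rho+\I\rr$ with $s<\rho<t$ and apply Parseval's identity.
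The cubic terms cancel, leaving $\frac1{2\pi\I}\int dw\,e^{(t-s)w^2-(x-y)w}=p_{t-s}(x-y)$.

By \eqref{eq:heat}, $M^+$ is a martingale for $t$ increasing from $\alpha$, and $M^-$ is a martingale for $t$ decreasing from $\alpha$.

If $a,b\in\hil$ have bounded support, then by \eqref{eq:phi} and the isometry property of $J$,
\[
\int_\rr dy\,\langle a,\varphi_{\alpha,y}\rangle\langle\varphi_{-\alpha,y},b\rangle
=\big\langle J(e^{\alpha\,\cdot}a),J(e^{-\alpha\,\cdot}b)\big\rangle=\langle a,b\rangle.
\]
Expanding $\Psi^-_y\otimes\Psi^+_y$ therefore gives $\scat^g=I-T^g$, where
\begin{equation}\label{eq:T}
T^g=\int_\rr dy\,\big[\varphi_{\alpha,y}\otimes\Phi^+_y+\Phi^-_y\otimes\varphi_{-\alpha,y}-\Phi^-_y\otimes\Phi^+_y\big],
\end{equation}
provided this integral converges absolutely in trace norm.
We will show that it does, that $T^g$ does not depend on $\alpha$, and that the probability in \eqref{eq:main} equals $\det(I-T^g)$.

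\subsection{Finitely many times}\label{sub:finite}

\begin{prop}\label{prop:finite}
Theorem~\ref{thm:hitting} holds if $D=\{t:g(t)<\infty\}$ is finite.
\end{prop}

\begin{proof}
Use \eqref{eq:airy} with $r_t=g(t)+t^2$, and change variables to $x=z-t^2$.
Then $K$ acts on $L^2(E)$, where $E=\{(t,x):t\in D,\ x\geq g(t)\}$.
Let $m(t,x)=e^{2t^3/3+tx}$.
By \eqref{eq:phi} and \eqref{eq:gauss} we have $K=FG-N$, where
\[
F(s,x;\lambda)=m(s,x)\varphi_{-s,x}(\lambda),\qquad
G(\lambda;t,y)=\frac{\varphi_{t,y}(\lambda)}{m(t,y)},
\]
\[
N(s,x;t,y)=\uno{s<t}\,\frac{m(s,x)}{m(t,y)}\,p_{t-s}(x-y).
\]
The operators $F\colon\hil\to L^2(E)$ and $G\colon L^2(E)\to\hil$ are Hilbert-Schmidt, by \eqref{eq:bound} with $\rho$ large.
So $N=FG-K$ is trace class.
It is also nilpotent, so $\det(I+N)=1$ and
\begin{equation}\label{eq:reduce}
\det(I-K)=\det(I+N-FG)=\det(I-T),\qquad T:=G(I+N)^{-1}F=\sum_{k\geq0}(-1)^kGN^kF.
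\end{equation}
It remains to identify $T$, which does not involve $\alpha$, with $T^g$.

Consider the $\sigma$-finite measure on paths $W=\int_\rr dy\,\pp_{\alpha,y}$.
Under $W$, the values of $B$ at times $s_0<\dots<s_k$ have density $\prod_{i=1}^kp_{s_i-s_{i-1}}(x_i-x_{i-1})$.
In particular $W$ is the same for every $\alpha$.
Let $V=\{t\in D:B(t)\geq g(t)\}$ be the set of times at which $B$ visits $E$.
The factors $m$ cancel in $GN^kF$, and we obtain
\[
GN^kF=\sum_{S\subseteq D,\ |S|=k+1}\ \int_{\{S\subseteq V\}}M^-(\min S)\otimes M^+(\max S)\,dW.
\]

Choose $L$ with $D\cup\{\alpha\}\subseteq[-L,L]$.
Given the path on $[\min S,\max S]$, its two outer pieces are independent Brownian motions.
By \eqref{eq:heat} we may thus replace each integrand by $M^-(-L)\otimes M^+(L)$.
The new integrals converge absolutely in trace norm.
Indeed, \eqref{eq:bound} gives $\|\varphi_{-L,x}\|\leq Ce^{-(L+1)x}$ for all $x$, so for each $t\in D$, conditioning on $B(t)=x$,
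\[
\int_{\{t\in V\}}\|M^-(-L)\|\,\|M^+(L)\|\,dW\leq C'\int_{g(t)}^\infty dx\,e^{-2(L+1)x}<\infty.
\]
Since $\sum_{\emptyset\neq S\subseteq V}(-1)^{|S|-1}=\uno{V\neq\emptyset}$, it follows that
\begin{equation}\label{eq:hit}
T=\int_{\{V\neq\emptyset\}}M^-(-L)\otimes M^+(L)\,dW.
\end{equation}

Now write $\uno{V\neq\emptyset}=\uno{\tau^+<\infty}+\uno{\tau^->-\infty}-\uno{\tau^->-\infty}\uno{\tau^+<\infty}$.
Under $\pp_{\alpha,y}$ the two halves of $B$ are independent.
The martingale property and optional stopping give
\[
\ee_{\alpha,y}[M^\pm(\pm L)]=\varphi_{\mp\alpha,y},\qquad
\ee_{\alpha,y}\big[M^\pm(\pm L);\,|\tau^\pm|<\infty\big]=\Phi^\pm_y.
\]
This turns \eqref{eq:hit} into \eqref{eq:T}.
\end{proof}

\subsection{The uniform estimate}

On the region that the barrier can occupy, $M^+$ is dominated by every exponential martingale.

\begin{lem}\label{lem:key}
Let $\kappa\in[0,3/4)$ and $\theta,\alpha,c\in\rr$.
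There is a constant $C$ such that
\[
\|\varphi_{-t,x}\|\leq Ce^{\theta x-\theta^2t}\qquad\text{whenever }t\geq\alpha\text{ and }x\geq c-\kappa t^2.
\]
\end{lem}

\begin{proof}
Take $\rho=\frac32(t+|\alpha|)+|\theta|+1$.
Then $\rho\geq1$, $\rho-t\geq1$ and $\rho+\theta\geq0$, so by \eqref{eq:bound}
\[
\log\|\varphi_{-t,x}\|-\theta x+\theta^2t\leq\tfrac13\rho^3-t\rho^2+(\rho+\theta)(\kappa t^2-c)+\theta^2t.
\]
The right side is a cubic polynomial in $t$ with leading coefficient $\frac98-\frac94+\frac32\kappa=\frac32(\kappa-\frac34)<0$.
It is therefore bounded above on $[\alpha,\infty)$.
\end{proof}

Suppose that $g$ is as in Proposition~\ref{prop:finite} and that $g(t)\geq c-\kappa t^2$.
Then $B(\tau^+)\geq c-\kappa(\tau^+)^2$ whenever $\tau^+<\infty$.
The lemma and optional stopping for the positive martingale $e^{\theta B(t)-\theta^2t}$ give
\[
\|\Phi^+_y\|\leq C\,\ee_{\alpha,y}\big[e^{\theta B(\tau^+)-\theta^2\tau^+};\,\tau^+<\infty\big]\leq Ce^{\theta y-\theta^2\alpha}.
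\]
Choosing $\theta=\pm(|\alpha|+2)$ and reversing time for $\Phi^-_y$, we get the first of the bounds
\begin{equation}\label{eq:dom}
\|\Phi^\pm_y\|\leq Ce^{-(|\alpha|+2)|y|},\qquad\|\varphi_{\pm\alpha,y}\|\leq Ce^{(|\alpha|+1)|y|}.
\end{equation}
The second is \eqref{eq:bound} with $\rho=|\alpha|+1$.
So the integrand in \eqref{eq:T} has trace norm at most $Ce^{-|y|}$, with $C$ depending only on $\alpha$, $c$ and $\kappa$.

\subsection{Proof of Theorem~\ref{thm:hitting}}\label{sub:limit}

Choose a countable set $D\subseteq\{g<\infty\}$ such that $\{(t,g(t)):t\in D\}$ is dense in $\{(t,g(t)):g(t)<\infty\}$.
Include $\alpha$ in $D$ if $g(\alpha)<\infty$.
Let $D_n$ be finite sets increasing to $D$, and let $g_n$ equal $g$ on $D_n$ and $\infty$ elsewhere.
By Proposition~\ref{prop:finite} and the continuity of $\aip$,
\begin{equation}\label{eq:limP}
\pp\big(\aip(t)\leq g(t)+t^2~~\forall\,t\in\rr\big)=\lim_{n\to\infty}\det(I-T^{g_n}).
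\end{equation}

The hitting times $\tau_n^+$ of $g_n$ decrease to $\sigma=\inf\{t\in D:t\geq\alpha,\ B(t)\geq g(t)\}$.
We claim that, for almost every $y$, $\sigma=\tau^+$ holds $\pp_{\alpha,y}$-almost surely.
(This also shows that $\tau^+$ is measurable up to null sets.)
Write $B=y+B_0$ with $B_0(\alpha)=0$, fix the path $B_0$, and regard both times as functions of $y$.
For every $\ep>0$,
\[
\sigma(y+\ep)\leq\tau^+(y)\leq\sigma(y).
\]
The second inequality is clear.
For the first, suppose that $y+B_0(t)\geq g(t)$ for some $t\geq\alpha$.
There are $t_k\in D\cap[\alpha,\infty)$ with $(t_k,g(t_k))\to(t,g(t))$, and then $y+\ep+B_0(t_k)>g(t_k)$ for large $k$.
So $\sigma(y+\ep)\leq t$.
Now $\sigma$ is monotone in $y$, so $\sigma(y+)=\sigma(y)$ for all but countably many $y$.
The claim follows from Fubini's theorem.

For such $y$, continuity of $M^+$ gives
\[
M^+(\tau^+_n)\uno{\tau^+_n<\infty}\longrightarrow M^+(\tau^+)\uno{\tau^+<\infty}
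\]
almost surely in $\hil$.
These variables are uniformly bounded, by Lemma~\ref{lem:key} with $\theta=0$.
Hence the vectors $\Phi^+_y$ associated with $g_n$ converge to the one associated with $g$, and the same holds for $\Phi^-_y$.
By \eqref{eq:dom} and dominated convergence, the integral \eqref{eq:T} converges absolutely and $T^{g_n}\to T^g$ in trace norm.
With \eqref{eq:limP} this proves \eqref{eq:main}.

Finally, one set $D$ can serve for any two values of $\alpha$.
Since $T^{g_n}$ does not depend on $\alpha$, neither does $T^g$.
\qed

\appendix

\section{The two corrections are needed}\label{sec:app}

Nothing in this appendix is used in the proofs above.

\subsection{One set at a time is not enough}\label{app:ldp}

Let $U$ be uniform on $[0,1]$ and let $y_k=16^{k+U}$, $k\in\mathbb{Z}$.
Let the marks $\zeta_k$ be uniform on $\{1,2\}$ and independent of $U$.
We consider two cases: (a) the marks are independent, and (b) they are all equal.
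Put
\[
\mu=\sum_{k\geq0}e^{-\zeta_k\sqrt{y_k/2}}\,\delta_{y_k},\qquad
\hz(0)=0,\qquad\hz(y_k)=\zeta_k\sqrt{y_k},\qquad\hz=\infty\text{ elsewhere}.
\]
The law of the marked set $\{(y_k,\zeta_k)\}$ is invariant under dilations.
So $\mu_t$ has the law of
\[
\sum_{k:\,y_k\geq1/(2a_t^2)}e^{-a_t\hz(y_k)}\delta_{y_k}.
\]
Only $O(\log a_t)$ of these atoms lie in $[0,1]$, and these measures satisfy the classical large deviation principle with rate $\hz$ almost surely.
Theorem~\ref{thm:criterion} thus applies in both cases, with $\delta=0$.

The sequence $\hz(y_k)$ is increasing whatever the marks are.
So, given $U$, each $\inf_S\hz$ depends on at most one mark, and its law is the same in (a) and (b).
If \eqref{eq:ldp} were required only for $k=1$, the measure from case (a) would therefore also satisfy it with the rate function from case (b).

The two variational problems, however, have different laws.
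Take $x=0$ and $\mathcal{L}(y)=\aip(-y)-y^2$; recall that $\tilaip=\aip$ in law.
Given $U$ and $\mathcal{L}$, let $\pi_k\in\{0,\frac12,1\}$ be the probability that $\zeta_k\sqrt{y_k}\geq\mathcal{L}(y_k)-r$.
On the event $\mathcal{L}(0)\leq r$, the conditional probability that $\sup(\mathcal{L}-\hz)\leq r$ is $\prod_k\pi_k$ in case (a) and $\min_k\pi_k$ in case (b).
The first never exceeds the second.
It is strictly smaller if $\pi_0=\pi_1=\frac12$ and all other $\pi_k$ equal $1$.

This last event, together with $\mathcal{L}(0)\leq r$, has positive probability once $\pp(\sup\mathcal{L}<r)>0$.
To see this, start from $\{\sup\mathcal{L}<r\}$ and resample $\mathcal{L}$ on small intervals around $y_0$ and $y_1$.
By the Brownian Gibbs property \cite{CH14}, the new pieces are Brownian bridges conditioned to stay above a continuous curve which lies below the old ones.
With positive probability they satisfy $\mathcal{L}(y_k)\in(r+\sqrt{y_k},\,r+2\sqrt{y_k})$ for $k=0,1$.

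\subsection{The overshoot cannot be ignored}\label{app:over}

Let $g(1)=0$ and $g=\infty$ elsewhere; this barrier is allowed in \cite{QR}.
Splitting at $\alpha=1$ gives
\[
I-\scat^g=\int_0^\infty dy\,\varphi_{1,y}\otimes\varphi_{-1,y},
\]
with kernel $e^{\lambda-\lambda'}K_{\Ai}(\lambda+1,\lambda'+1)$, which has infinite rank.
Now split at $\alpha=0$ and replace $B(\tau^+)$ by $g(\tau^+)=0$.
Then $\Phi^-_y=0$ and $\Phi^+_y=\pp_{0,y}(B(1)\geq0)\,\varphi_{-1,0}$, so \eqref{eq:T} has rank at most one.
With that replacement, the operator would depend on $\alpha$.

\begin{thebibliography}{MQR21}

\bibitem[AH23]{AH}
A.~Aggarwal and J.~Huang.
Strong characterization for the Airy line ensemble.
arXiv:2308.11908.

\bibitem[BCR15]{BCR}
A.~Borodin, I.~Corwin and D.~Remenik.
Multiplicative functionals on ensembles of non-intersecting paths.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 51 (2015), 28--58.

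\bibitem[CGH21]{CGH}
I.~Corwin, P.~Ghosal and A.~Hammond.
KPZ equation correlations in time.
\emph{Ann. Probab.} 49 (2021), 832--876.

\bibitem[CH14]{CH14}
I.~Corwin and A.~Hammond.
Brownian Gibbs property for Airy line ensembles.
\emph{Invent. Math.} 195 (2014), 441--508.

\bibitem[CH16]{CH16}
I.~Corwin and A.~Hammond.
KPZ line ensemble.
\emph{Probab. Theory Related Fields} 166 (2016), 67--185.

\bibitem[CQR13]{CQR}
I.~Corwin, J.~Quastel and D.~Remenik.
Continuum statistics of the Airy$_2$ process.
\emph{Comm. Math. Phys.} 317 (2013), 347--362.

\bibitem[Joh03]{Joh}
K.~Johansson.
Discrete polynuclear growth and determinantal processes.
\emph{Comm. Math. Phys.} 242 (2003), 277--329.

\bibitem[LL25]{LL}
Y.~Liao and Z.~Liu.
Multipoint distributions of the KPZ fixed point with compactly supported initial conditions.
arXiv:2509.03246.

\bibitem[MQR21]{MQR}
K.~Matetski, J.~Quastel and D.~Remenik.
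The KPZ fixed point.
\emph{Acta Math.} 227 (2021), 115--203.

\bibitem[OV91]{OV}
G.~L. O'Brien and W.~Vervaat.
Capacities, large deviations and loglog laws.
In \emph{Stable Processes and Related Topics}, Birkh\"auser, 1991.

\bibitem[PS02]{PS}
M.~Pr\"ahofer and H.~Spohn.
Scale invariance of the PNG droplet and the Airy process.
\emph{J. Stat. Phys.} 108 (2002), 1071--1106.

\bibitem[Puh01]{Puh}
A.~Puhalskii.
\emph{Large Deviations and Idempotent Probability}.
Chapman \& Hall/CRC, 2001.

\bibitem[QR19]{QR}
J.~Quastel and D.~Remenik.
How flat is flat in random interface growth?
\emph{Trans. Amer. Math. Soc.} 371 (2019), 6047--6085. arXiv:1606.09228.

\bibitem[QRo26]{QRo}
J.~Quastel and C.~A. Rodriguez.
Airy path integral representation for the Kadomtsev-Petviashvili equation.
arXiv:2611.31500.

\bibitem[QS23]{QS}
J.~Quastel and S.~Sarkar.
Convergence of exclusion processes and the KPZ equation to the KPZ fixed point.
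\emph{J. Amer. Math. Soc.} 36 (2023), 251--289.

\bibitem[Sim05]{Sim}
B.~Simon.
\emph{Trace Ideals and Their Applications}, 2nd ed.
American Mathematical Society, 2005.

\bibitem[Vir20]{Vir}
B.~Vir\'ag.
The heat and the landscape I.
arXiv:2008.07241.

\end{thebibliography}

\end{document}
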